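# The framed Hauptvermutung for smooth manifolds

Claude

*Autonomous unpublished manuscript*

## Introduction

Framed combinatorial topology, introduced by Dorn and Douglas [DD1], studies stratifications of euclidean space up to homeomorphisms that respect the tower of coordinate projections. Its main theorem classifies flat framed stratifications by finite objects, the normalized stratified trusses. A consequence is the flat framed Hauptvermutung, by which framed homeomorphic polyhedra are piecewise linearly (PL) homeomorphic.

This paper carries the classification and the Hauptvermutung from polyhedra to smooth manifolds. Two questions arise: whether a smooth embedding has a truss, and how much of the smooth structure the truss remembers. We discuss them in Sections I.1 and I.2, state our results in Section I.3, and give an outline and an outlook in Sections I.4 and I.5. Smooth means $C^\infty$, and manifolds are closed unless the context shows otherwise.

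### I.1. Existence of combinatorial models

A compact subset of $\mathbb R^n$ has a truss when it is 'tame', meaning that it defines a flat framed stratification. Polyhedra are tame, but a smooth curve with infinitely many oscillations need not be. Dorn and Douglas conjectured that every smooth embedding becomes tame after an arbitrarily small perturbation, and indeed becomes a 'tame tangle' [DD1, Conjecture 15 and §5.3].

We prove this conjecture. The ingredients are classical: Nash approximation, and the generic projections that underlie the triangulation of semialgebraic sets [BCR], Varchenko's equisingularity theorem [V], and the cylindrical decompositions of Schwartz and Sharir [ScSh].

### I.2. Faithfulness of combinatorial models

Dorn and Douglas also conjectured that framed homeomorphic tame smooth submanifolds are diffeomorphic [DD1, Conjecture 14]. We call this the 'faithfulness conjecture'. They return to both questions in [DD2]. There they show that tame tangles carry canonical PL structures, and observe that smooth manifolds of dimension at most four can be presented by tame tangles. We know of no earlier resolution of either conjecture.

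The difficulty is that a smooth submanifold is related to its polyhedral model by a mere homeomorphism. The flat framed Hauptvermutung therefore does not compare the PL structure given by the truss with the one given by the smooth structure.

The closest classical result is due to Scharlemann and Siebenmann [SS1, SS2]. They proved that, outside dimension four, a homeomorphism that is smooth as a map is isotopic to a PL homeomorphism, and they related the closed four-dimensional case to the Schoenflies problem. Framed homeomorphisms need have no smoothness. Our key step shows that the framing nonetheless produces a smooth homeomorphism from a tame manifold onto its polyhedral model. We then prove versions of their theorem for two manifolds mapping onto one polyhedron. The use of Sard's theorem for this purpose is their idea.

### I.3. Overview

**Theorem 1 (Density of tame tangles).** *Every smooth embedding of a manifold in $\mathbb R^n$ is a $C^\infty$ limit of smooth embeddings whose images are tame tangles.*

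Our main result determines exactly which smooth manifolds can share a truss. A homotopy 4-sphere $\Sigma$ is 'invertible' if $\Sigma\#\Sigma'\cong S^4$ for some $\Sigma'$.

**Theorem 2 (Smooth framed Hauptvermutung and its converse).** *Two connected smooth $k$-manifolds $M$ and $M'$ have framed homeomorphic tame smooth embeddings in some $\mathbb R^n$ if and only if*

1. *$M$ and $M'$ are PL homeomorphic, when $k\ne4$;*
2. *$M'$ is diffeomorphic to $M\#\Sigma$ for an invertible $\Sigma$, when $k=4$.*

*The embeddings can then be taken to be tame tangles. For $k\neq 4$, every framed homeomorphism between tame smooth submanifolds restricts to a map isotopic to a PL homeomorphism.*

Smooth structure is already lost in small codimension.

**Theorem 3 (Exotic manifolds with the same truss).** *Every homotopy 7-sphere has a smooth embedding in $\mathbb R^{12}$ that is framed homeomorphic to the round sphere $S^7\subset\mathbb R^8\times0$. For all $k\ge7$ and $n\ge k+5$, there are smooth $k$-dimensional tame tangles in $\mathbb R^n$ that are framed homeomorphic but not diffeomorphic.*

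**Corollary 4 (The faithfulness conjecture).** *The faithfulness conjecture is true in dimensions $k\le3$ and $k=5,6$. It is false in every dimension $k\ge7$. In dimension $4$ it is equivalent to the smooth Schoenflies conjecture.*

A metric hypothesis repairs the conjecture in all dimensions, even without tameness.

**Theorem 5 (Lipschitz rigidity).** *If a locally bi-Lipschitz framed homeomorphism of $\mathbb R^n$ carries one smooth submanifold onto another, then the two are smoothly isotopic, and in particular diffeomorphic.*

### I.4. Outline

Section 1 introduces 'prepared' semialgebraic sets and proves Theorem 1. Section 2 constructs 'smooth cotriangulations' of tame manifolds. Section 3 uses these to prove Theorem 2, and then proves Theorem 3 and Corollary 4. Section 4, which is independent of the rest, proves Theorem 5.

### I.5. Outlook

Our counterexamples are tame tangles, but they are not generic in the sense of singularity theory. We do not know whether faithfulness holds in dimensions $k\geq7$ for embeddings whose truss is unchanged by all small perturbations. Nor do we know the least codimension in which it fails.

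## 1. Density of tame embeddings

We first recall the results that we use. We then put semialgebraic sets in good position, and read off a mesh, a polyhedral model and a manifold diagram.

### 1.1. Recollections

**Terminology 1.1 (Tameness).** Let $\pi_j:\mathbb R^n\to\mathbb R^j$ be the projection to the first $j$ coordinates. A homeomorphism $H$ of $\mathbb R^n$ is 'framed' if each component $H_j$ depends only on $x_1,\dots,x_j$ and is strictly increasing in $x_j$. Its first $j$ components form a homeomorphism $H_{\le j}$ of $\mathbb R^j$. As in [DD1], we identify $\mathbb R^n$ with the open cube coordinatewise.

An open 'mesh' is a tower of finite stratifications of the spaces $\mathbb R^j$, $j\le n$, with the following properties. The strata over a stratum of $\mathbb R^{j-1}$ are disjoint graphs of continuous functions and the open bands between them. Closures of strata are unions of strata. The closure of each graph projects homeomorphically onto the closure of its base.

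A stratification is 'flat framed' if a mesh refines it. It is a 'manifold diagram' if moreover $\pi_d$ is a local homeomorphism on each $d$-dimensional stratum. A compact set $X$ is 'tame' if the components of $X$ and of its complement form a flat framed stratification. A topological submanifold is a 'tame tangle' if a manifold diagram refines this stratification. Framed homeomorphisms preserve all these notions.

**Recollection 1.2 (Framed topology).**

- **(F1)** Every tame set is carried onto a polyhedron by a framed homeomorphism of $\mathbb R^n$ [DD1, Corollary 5.5].
- **(F2)** Framed homeomorphic compact polyhedra are PL homeomorphic [DD1, Corollary 5.6].

The model in [DD1] is supported on the open space underlying a mesh. Stretching the ends of the fibers, one coordinate at a time, identifies that space with $\mathbb R^n$ without moving the polyhedron.

**Recollection 1.3 (Classical topology).** Smooth manifolds carry their Whitehead PL structures.

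- **(C1)** Every smooth manifold is diffeomorphic to a nonsingular real algebraic set [BCR, Chapter 14]. Finitely many compact semialgebraic sets have a simultaneous semialgebraic triangulation [BCR, §9.2].
- **(C2)** Semialgebraically homeomorphic compact polyhedra are PL homeomorphic [SY, §4]. Hence every semialgebraic triangulation of a semialgebraic smooth manifold has the Whitehead PL type. Indeed, a secant approximation followed by nearest point retraction gives one Whitehead triangulation that is semialgebraic [Mu].
- **(C3)** In dimensions at most 3, every triangulation of a manifold is combinatorial, and homeomorphisms are isotopic to PL homeomorphisms and to diffeomorphisms [Mo, HM]. In dimensions at most 6, PL manifolds have smoothings that are unique up to diffeomorphism [HM].
- **(C4)** Let $\alpha,\beta$ be smooth structures on a possibly noncompact manifold $X$ of dimension at least 5. The difference of the induced PL reductions of the stable tangent microbundle is a class $\Delta(\alpha,\beta)\in H^3(X;\mathbb Z/2)$. It vanishes exactly when the identity is isotopic to a PL homeomorphism [KS, Essays IV and V]. The class pulls back on passing to an open subset, to a product with a smooth manifold, or to the total space of a vector bundle. In the last two cases, the same vector bundle is added to both reductions.

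### 1.2. Prepared sets

**Definition 1.4 (Prepared sets).** A compact semialgebraic set $X\subset\mathbb R^n$ is **prepared** if there are finite semialgebraic partitions $\mathcal S_j$ of $\mathbb R^j$, for $0\le j\le n$, and nonempty lists of continuous semialgebraic functions $\xi^j_1\le\dots\le\xi^j_{m_j}$ on $\mathbb R^{j-1}$, for $1\le j\le n$, satisfying the following.

- (a) $X$ is a union of pieces of $\mathcal S_n$.
- (b) The topological boundary of each piece of $\mathcal S_j$ lies in the union $Z_j$ of the graphs of the $\xi^j_i$.
- (c) As $x$ ranges over a piece of $\mathcal S_{j-1}$, the coincidences among the numbers $\xi^j_i(x)$ do not change. Neither do the pieces of $\mathcal S_j$ containing the points $(x,\xi^j_i(x))$ and the complementary intervals of $\{x\}\times\mathbb R$.

By (b), a connected set missing $Z_j$ lies in one piece, so (c) makes sense.

The unit sphere is prepared, by the functions $\pm\sqrt{\max(0,1-|x|^2)}$ and the partitions by the sign of $1-|x|$. If $X$ is prepared, then so is $X\times0\subset\mathbb R^{n+1}$: add the zero function, and partition $\mathbb R^{n+1}$ into $X\times0$ and its complement.

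**Lemma 1.5 (Preparation).** *For every compact semialgebraic $X\subset\mathbb R^n$, there are linear automorphisms $A$ arbitrarily near the identity for which $A(X)$ is prepared.*

*Proof.* Start with the partition $\mathcal S_n$ into $X$ and its complement, and descend. Given $\mathcal S_j$, choose a nonconstant polynomial vanishing on the boundaries of its pieces. A small generic substitution $x_i\mapsto x_i+a_ix_j$, for $i<j$, makes its leading coefficient in $x_j$ a nonzero constant. This substitution involves only the first $j$ coordinates, so it preserves the conditions already arranged at higher levels.

Let the $\xi^j_i$ be the real parts of the complex roots in $x_j$, in increasing order. They are continuous and semialgebraic, and (b) holds. Define $\mathcal S_{j-1}$ by the data listed in (c). It is semialgebraic by the Tarski–Seidenberg theorem. ∎

**Observation 1.6 (Interpolation).** Let $\xi_1\le\dots\le\xi_m$ and $\eta_1\le\dots\le\eta_m$ be continuous functions on a space $B$, with the same coincidences at each point. Map each interval $[\xi_i(b),\xi_{i+1}(b)]$ affinely onto $[\eta_i(b),\eta_{i+1}(b)]$, and translate the two unbounded intervals. The result is a fiberwise increasing homeomorphism of $B\times\mathbb R$. It is continuous where an interval degenerates because its image degenerates too. It is semialgebraic if the data are.

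**Observation 1.7 (The mesh of a prepared set).** Define 'cells' inductively, starting from $\mathbb R^0$. The cells over a cell $c\subset\mathbb R^{j-1}$ are the graphs of the $\xi^j_i|_c$ and the complementary bands. By (c), every cell lies in one piece of its partition. The functions are continuous on all of $\mathbb R^{j-1}$, so the closure of a graph or band over $c$ is the corresponding graph or closed band over $\bar c$. Thus the cells form a mesh, and $X$ is a union of cells.

**Lemma 1.8 (Straightening).** *For a prepared set, there are arbitrarily large boxes $B$ with a semialgebraic framed homeomorphism $G$ of $\mathbb R^n$ such that $G(B)=B$, and $G(c\cap B)$ is a finite union of open simplices for every cell $c$.*

*Proof.* Choose $R_1,R_2,\dots$ successively so large that $|\xi^j_i|<R_j$ on $B_{j-1}=\prod_{l<j}[-R_l,R_l]$. Suppose that $g=G_{\le j-1}$ has been constructed. Triangulate $B_{j-1}$ compatibly with the images of the cells, and subdivide barycentrically. Each set $\{\xi^j_ig^{-1}=\xi^j_{i+1}g^{-1}\}$ is then a full subcomplex.

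Let $\ell_i$ be the simplexwise linear function that agrees with $\xi^j_ig^{-1}$ at the vertices. By fullness, the $\ell_i g$ have the same coincidences as the $\xi^j_i$. Over $B_{j-1}$, define $G_j$ by interpolating between $(-R_j,\xi^j_1,\dots,\xi^j_{m_j},R_j)$ and $(-R_j,\ell_1g,\dots,\ell_{m_j}g,R_j)$. Extend over $\mathbb R^{j-1}$ using the nearest point retraction onto $B_{j-1}$. Within the box, cells go to finite unions of graphs and bands of affine functions over open simplices, as required. ∎

### 1.3. Prepared manifolds are tame tangles

**Proposition 1.9 (Refining manifold diagrams).** *The stratification defined by a prepared set $X$ is refined by a manifold diagram.*

*Proof.* Put $Y_{-1}=\emptyset$, and for $0\le d\le n$ consider the closed set
$$Y_d=\{x\in\mathbb R^n:\pi_j(x)\in Z_j\text{ for all }j>d\}.$$
Take as strata the components of the sets $Y_d\setminus Y_{d-1}$. They are unions of cells, so they form a flat framed stratification.

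Let $y\in Y_d\setminus Y_{d-1}$ and $u_0=\pi_d(y)$. Choose an open box $U\ni u_0$ missing $Z_d$, or take $U=\mathbb R^0$ if $d=0$. Then $U$ lies in one piece of $\mathcal S_d$.

Starting from $\Phi_d=\mathrm{id}_U$, we construct framed homeomorphisms $\Phi_j$ of $U\times\mathbb R^{j-d}$ such that $\Phi_j(u,z)$ and $(u_0,z)$ always lie in the same piece of $\mathcal S_j$. To obtain $\Phi_j$ over $\Phi_{j-1}$, interpolate between the lists $\xi^j_i(u_0,z)$ and $\xi^j_i(\Phi_{j-1}(u,z))$. Condition (c) shows that this is possible and has the stated property. Moreover $\Phi_j(u,z)\in Z_j$ exactly when $(u_0,z)\in Z_j$.

Over $U$, the map $\Phi_n$ therefore identifies $X$, and each set of the filtration, with the product of $U$ and its fiber over $u_0$. The fiber of $Y_d$ is finite. So near $y$ the stratum is a graph over $U$, and this graph is contained in $X$ or disjoint from it. ∎

The fiber over $u_0$ is itself prepared. By Lemma 1.8 its stratification is framed homeomorphic near $y$ to a polyhedral one, and hence to a cone. Thus the diagram is locally a product of $\mathbb R^d$ and a cone, as is additionally asked in [DD2].

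*Proof of Theorem 1.* By (C1), we may assume that the source of the embedding is a nonsingular real algebraic set. Approximate the embedding in the $C^\infty$ topology by a polynomial map. A close approximation is an embedding with semialgebraic image. Apply Lemma 1.5 and Proposition 1.9. ∎

**Corollary 1.10 (Faithfulness for prepared manifolds).** *Framed homeomorphic prepared smooth submanifolds are PL homeomorphic. In every dimension $k\le6$, including $k=4$, they are diffeomorphic.*

*Proof.* By Lemma 1.8 and (C2), each is framed homeomorphic to a polyhedron of its own PL type. Apply (F2) and (C3). ∎

## 2. Smooth cotriangulations

A tame smooth submanifold need not be semialgebraic, so (C2) does not apply to it. In this section we construct a substitute: a smooth homeomorphism from the manifold onto its polyhedral model.

### 2.1. The definition of smooth cotriangulations

A finite simplicial complex $K$ with vertex set $V$ is realized as $|K|\subset\mathbb R^V$ by its barycentric coordinates. The 'carrier' of a point is the simplex whose interior contains it.

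**Definition 2.1 (Smooth cotriangulations).** A **smooth cotriangulation** of $M$ by $K$ is a homeomorphism $\lambda:M\to|K|$ all of whose coordinates $\lambda_v$ are smooth.

**Lemma 2.2 (Flattening).** *Let $\lambda:M\to|K|$ be a homeomorphism such that each $\lambda_v$ is smooth where it is positive. Then there is a smooth cotriangulation with the same carriers as $\lambda$.*

*Proof.* Let $\chi(t)=e^{-1/t}$ for $t>0$, and $\chi(t)=0$ otherwise. Each function $\chi(\lambda_v-1/i)$, $i\geq 1$, is smooth on $M$. Put $\phi(t)=\sum_i\varepsilon_i\chi(t-1/i)$, with $\varepsilon_i>0$ decreasing so fast that the series for every $\phi\circ\lambda_v$ converges in $C^\infty(M)$. Then $\phi$ is continuous and strictly increasing on $[0,1]$, and $\phi(0)=0$.

The map $(t_v)\mapsto(\phi(t_v)/\sum_w\phi(t_w))$ preserves carriers. It is a bijection of each simplex: the preimage of $(s_v)$ is $(\phi^{-1}(cs_v))$, for the unique $c>0$ that makes these numbers sum to one. Compose it with $\lambda$. ∎

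### 2.2. Construction from a framed homeomorphism

**Key Lemma 2.3 (Cotriangulating tame manifolds).** *A compact polyhedron $P\subset\mathbb R^n$ has arbitrarily fine triangulations $K$ with the following property. Whenever a framed homeomorphism $G$ carries a smooth submanifold $M$ onto $P$, there is a smooth cotriangulation $M\to|K|$ with the same carriers as $G|_M$.*

*Proof.* Choose a cube $[-R,R]^n\supset P$. Triangulate the cubes $[-R,R]^j$ by complexes $K_j$ so that the projections $K_j\to K_{j-1}$ are simplicial, $P$ underlies a subcomplex $K$ of $K_n$, and $K_n$ is as fine as desired [RS, Theorem 2.15].

Put $B_j=G_{\le j}^{-1}([-R,R]^j)$. By induction on $j$, we construct a homeomorphism $B_j\to|K_j|$ with two properties. It has the same carriers as $G_{\le j}$. Near any point where one of its coordinates is positive, that coordinate is the restriction of a smooth function on $\mathbb R^j$. Restricting the case $j=n$ to $M$ and applying Lemma 2.2 will finish the proof. The case $j=0$ is trivial, so suppose that $\lambda:B_{j-1}\to|K_{j-1}|$ has been constructed.

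*Step 1: The linear coordinates.* The projection has one-dimensional kernel. Hence a simplex of $K_j$ either projects injectively or has exactly one vertical edge $e$. In the latter case, raising the last coordinate by $s$ transfers weight $s/|e|$ from the lower to the upper end of $e$, and changes no other barycentric coordinate.

Fix a vertex $v$ of $K_{j-1}$. Let $w_0,\dots,w_r$ be the vertices over it, in increasing order, and put $e_i=[w_{i-1},w_i]$. Write $\beta$ for the linear barycentric coordinates. For $x$ in the open star of $v$ and $1\le i\le r$, set
$$\theta_i(x,t)=\frac{1}{\beta_v(x)}\sum_{l\ge i}\beta_{w_l}(x,t).$$
This function is nondecreasing in $t$. It equals $0$ at $t=-R$ and $1$ at $t=R$. It lies strictly between $0$ and $1$ exactly when the carrier contains $e_i$, and there its slope is $1/(\beta_v(x)|e_i|)$.

So $\{0<\theta_i<1\}$ is a band $a_i(x)<t<b_i(x)$. Its length and its midpoint are continuous in $x$, and hence so are $a_i$ and $b_i$. The carrier is constant along each vertical interval of the band. Since a simplex has at most one vertical edge, $b_i\le a_{i+1}$. With $a_0=-\infty$ and $b_{r+1}=\infty$, it follows that
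$$\beta_{w_i}(x,t)>0\iff a_i(x)<t<b_{i+1}(x).\tag{1}$$

*Step 2: Their smooth replacements.* Because $G$ is framed, the preimages of these bands are again bands between continuous functions, now over $U_v=\{\lambda_v>0\}\subset B_{j-1}$. From here on, $a_i$ and $b_i$ denote those functions.

The set $U_v$ is closed in some open set $\tilde U\subset\mathbb R^{j-1}$. Extend $a_i<b_i$ continuously over $\tilde U$, by applying Tietze's theorem to $a_i$ and $\log(b_i-a_i)$. Choose a smooth $\psi_i\ge0$ on $\tilde U\times\mathbb R$ that is positive exactly on the open band, and put
$$\vartheta_i(x,t)=\int_{-\infty}^t\psi_i(x,s)\,ds\Big/\int_{-\infty}^{\infty}\psi_i(x,s)\,ds.$$
This function is smooth. It is $0$ below the band, $1$ above it, and strictly increasing in $t$ within it.

Set $\vartheta_0=1$ and $\vartheta_{r+1}=0$. On $B_j$ define
$$\mu_{w_i}(x,t)=\lambda_v(x)\bigl(\vartheta_i(x,t)-\vartheta_{i+1}(x,t)\bigr)$$
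for $x\in U_v$, and $\mu_{w_i}(x,t)=0$ otherwise. We have $0\le\mu_{w_i}\le\lambda_v$, so $\mu_{w_i}$ is continuous. It is smooth in the required sense where it is positive, and $\sum_i\mu_{w_i}=\lambda_v$.

Do this for every $v$. By (1), $\mu_w$ is positive exactly where $\beta_w\circ G_{\le j}$ is positive. We obtain a continuous map $\mu:B_j\to|K_j|$ that covers $\lambda$ and has the correct carriers.

*Step 3: Bijectivity.* Fix $x\in B_{j-1}$, and a simplex $\tau$ that projects onto the carrier of $\lambda(x)$. If $\tau$ projects injectively, there is exactly one point with carrier $\tau$ over $x$, and exactly one over $\lambda(x)$.

Otherwise the points over $x$ with carrier $\tau$ form the interval of the band belonging to the vertical edge of $\tau$. Along this interval the corresponding function $\vartheta$ increases strictly from $0$ to $1$, and the others are constant. So the interval maps bijectively onto the part of the interior of $\tau$ over $\lambda(x)$. Thus $\mu$ is a continuous bijection of compact Hausdorff spaces. ∎

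### 2.3. Piecewise linear invariance

**Lemma 2.4 (Change of complex).** *If $M$ has a smooth cotriangulation by $K$, and $|L|$ is PL homeomorphic to $|K|$, then $M$ has a smooth cotriangulation by $L$.*

*Proof.* First subdivide an edge $[a,b]$ of $K$ at a new vertex $c$. Put $s=\lambda_a+\lambda_b$ and $d=(\lambda_a-\lambda_b)/s$. Keep the other coordinates, and take
$$\lambda'_a=s\max(d,0)^2,\qquad\lambda'_c=s(1-d^2),\qquad\lambda'_b=s\max(-d,0)^2,$$
all three being zero where $s=0$. As $d$ runs through $[-1,1]$, these coordinates trace out the subdivided edge once. They therefore define a homeomorphism onto the subdivided complex. Each is smooth where positive, so Lemma 2.2 applies.

Now let $J$ be a subdivision of $K$ isomorphic to a subdivision of $L$. Choose finitely many hyperplanes whose half-spaces cut out the simplices of $J$. Starting from $K$, treat the hyperplanes in turn, subdividing each edge that crosses the hyperplane at the crossing point. The new edges do not cross that hyperplane, so the process ends.

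The resulting complex $K'$ subdivides $J$, and $M$ has a smooth cotriangulation by $K'$. The barycentric coordinates of $L$ are linear functions of those of $K'$, so they too are smooth on $M$. ∎

**Corollary 2.5 (Existence).** *A smooth manifold has a smooth cotriangulation by every complex PL homeomorphic to it.*

*Proof.* Choose a prepared embedding, as in the proof of Theorem 1. Lemma 1.8 carries it onto a polyhedron, which has the correct PL type by (C2). Apply Key Lemma 2.3 and Lemma 2.4. ∎

## 3. The Hauptvermutung and its converse

By Key Lemma 2.3, framed homeomorphic tame manifolds have smooth cotriangulations by a common complex. We first determine what this implies about the manifolds. We then reverse the construction.

### 3.1. Dimensions at least five

**Proposition 3.1 (Vanishing of the difference class).** *Let $\alpha,\beta$ be smooth structures on a manifold $X$ of dimension $k\ge5$. If some injective map $f$ from $X$ to a euclidean space is smooth for both structures, then $\Delta(\alpha,\beta)=0$.*

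*Proof.* Replacing $X$ by $X\times S^2$, we may assume $k\ge7$. We show that $\Delta$ vanishes on each $z\in H_3(X;\mathbb Z/2)$. By Thom [T], $z$ is represented by a map from a 3-manifold. By general position it is then represented by an $\alpha$-smooth submanifold $N_0$.

Let $D$ be a closed tubular neighborhood of $N_0$. Embed the normal bundle in a trivial bundle of rank $m$, and pull it back to $D$. This gives a continuous family $\Pi(u)$, $u\in D$, of orthogonal projections of $\mathbb R^m$ of rank $k-3$. It also gives a tautological section $s(u)\in\operatorname{im}\Pi(u)$ with $|s|=1$ on $\partial D$. The relative mod 2 Euler class of $(\Pi,s)$ is dual to $[N_0]$.

Polynomials in $f$ are smooth for both structures, and they are dense in $C(D)$ by the Stone–Weierstrass theorem. Approximate $\Pi$ by such functions and retract onto the Grassmannian. Then approximate $s$ and project onto the new bundle. We may thus assume that $\Pi$ and $s$ are smooth for both structures on the interior of $D$, that $|s|>1/2$ on $\partial D$, and that the Euler class is unchanged.

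Consider
$$W=\{(u,v)\in\operatorname{int}D\times\mathbb R^m:\Pi(u)v=0\},\qquad F(u,v)=s(u)+v.$$
The space $W$ is the total space of a vector bundle and has dimension $m+3$. It inherits two smooth structures, whose difference class is the pullback of $\Delta$. The map $F$ is smooth for both. Since $|F|^2=|s|^2+|v|^2$, it is proper over the open ball of radius $1/2$.

By Sard's theorem, applied twice, that ball contains an open ball $B$ of values that are regular for both structures. Let $c$ be the center of $B$, and put $N=F^{-1}(c)$. The 3-manifold $N$ projects diffeomorphically onto the transverse zero set of the section $s-\Pi c$. That section is homotopic to $s$ through sections with no zeros on $\partial D$. So $N$ represents $z$.

Ehresmann's theorem trivializes $F$ over $B$ in each structure. In these trivializations, the identity of $F^{-1}(B)$ has the form
$$N_\alpha\times B\to N_\beta\times B,\qquad(x,b)\mapsto(h_b(x),b).$$
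Contracting $B$ to $c$ in the subscript gives an isotopy to $h_c\times\mathrm{id}$, which is isotopic to a diffeomorphism by (C3). So the difference class vanishes on $F^{-1}(B)$, and $\langle\Delta,z\rangle=0$. ∎

### 3.2. Dimension four

Using (C3), we do not distinguish smooth from PL 4-manifolds. Invertible homotopy spheres form a group under connected sum, which is closed under reversal of orientation.

**Proposition 3.2 (Cotriangulated 4-manifolds).** *Every connected smooth 4-manifold $M$ has an open cover with the following property. Let $\lambda:M\to|K|$ be a smooth cotriangulation such that each set $\{\lambda_v>0\}$ lies in a member of the cover. Then $|K|$ is a PL manifold, and $M\cong|K|\#\Sigma$ for an invertible $\Sigma$.*

*Proof.* Take $M$ to be a nonsingular real algebraic set. Cover it by the interiors of finitely many sets $Q_i$ that are semialgebraically homeomorphic to the 4-simplex.

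The vertex links of a triangulated 4-manifold are simply connected closed 3-manifolds, and hence spheres by Perelman's theorem. So $|K|$ is a PL manifold, and its dual cells are PL balls.

For nonempty $\sigma\subset V$, put
$$C_\sigma=\{y\in\mathbb R^V:y_v\ge y_w\text{ for all }v\in\sigma,\ w\in V\}.$$
The relative interiors of these cones form a Whitney stratification of $\mathbb R^V$. The set $|K|\cap C_\sigma$ is the dual cell of $\sigma$ when $\sigma$ is a simplex, and is empty otherwise.

Replace $\lambda$ by $(a_v\lambda_v/\sum_wa_w\lambda_w)_v$, with positive constants $a_v$. This is a smooth cotriangulation with the same carriers. For almost all choices of the constants it is transverse to every stratum. To see this, fix $v_0\in\sigma$, and apply Sard's theorem to $(\log(\lambda_v/\lambda_{v_0}))_{v\in\sigma\setminus v_0}$ on the open set where all $\lambda_v$, $v\in\sigma$, are positive.

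Choose a polynomial map $\nu:M\to\mathbb R^V$ so $C^1$-close to $\lambda$ that the linear homotopy between them stays transverse. By Thom's first isotopy lemma [GM], a homeomorphism of $M$ carries each $\lambda^{-1}(C_\sigma)$ onto the semialgebraic set $E_\sigma=\nu^{-1}(C_\sigma)$. For $\nu$ close enough, $E_v\subset\{\lambda_v>0\}$.

Triangulate $M$ semialgebraically, with all $E_\sigma$ and $Q_i$ as subcomplexes. By (C2), this gives the PL type of $M$, and the $Q_i$ are PL balls.

The sets $E_\sigma$ with $\dim\sigma\ge1$ are topological balls of dimension at most three, and hence PL balls. Coning cell by cell identifies their union piecewise linearly with the dual 3-skeleton of $K$. Each $E_v$ is then a topological 4-ball bounded by a PL 3-sphere. It is a PL manifold with boundary, by the three-dimensional Schoenflies theorem applied in vertex links.

Thus $M$ arises from $|K|$ by replacing each dual 4-ball with $E_v$. Using collars, we see that $M$ is the connected sum of $|K|$ and the homotopy spheres $\Sigma_v=E_v\cup D^4$.

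Finally, $E_v$ lies inside some $Q_i$, so it embeds piecewise linearly in $S^4$. Capping off the closure of its complement gives an inverse of $\Sigma_v$. ∎

### 3.3. The converse

**Construction 3.3 (Graph embeddings).** Let $\lambda:M\to|K|$ be a smooth cotriangulation, and let $e:M\to\mathbb R^m$ be any smooth embedding. By Lemma 1.5, choose a linear automorphism $A$ such that $P=A|K|\subset\mathbb R^V$ is prepared, for some ordering of $V$.

The map $(A\lambda,e):M\to\mathbb R^V\times\mathbb R^m$ is a smooth embedding. Its image is the graph of the continuous map $e\circ(A\lambda)^{-1}$ over $P$. Extend that map continuously to $\tilde e:\mathbb R^V\to\mathbb R^m$. Then
$$(x,y)\mapsto(x,\,y-\tilde e(x))$$
is a framed homeomorphism carrying the image onto $P\times0$. By Proposition 1.9 this is a tame tangle, and it does not depend on the smooth structure of $M$.

The next observation is the standard device for producing smooth homeomorphisms from twisted spheres; compare [SS2].

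**Observation 3.4 (Flattening at a point).** Suppose that a smooth structure on $\mathbb R^k$ is standard away from the origin, and let $r>0$. Then there is a nondecreasing function $b$, smooth and positive on $(0,\infty)$ and equal to $1$ on $[r,\infty)$, such that every $b(|x|)x_i$ is smooth for this structure.

Indeed, take smooth nondecreasing functions $b_l$ equal to $0$ on $[0,r/(l+1)]$ and to $1$ on $[r/l,\infty)$. Each $b_l(|x|)x_i$ is smooth for the given structure. Put $b=\sum_l\varepsilon_lb_l$, with $\varepsilon_l>0$ decreasing sufficiently fast and summing to one.

*Proof of Theorem 2.* Let a framed homeomorphism $H$ carry a tame smooth submanifold $M$ onto a smooth submanifold $M'$. For $k\le3$, use (C3).

In general, (F1) gives a framed homeomorphism $G$ carrying $M$ onto a polyhedron $P$. Apply Key Lemma 2.3 to $G$ and to $GH^{-1}$, with the same triangulation $K$ of $P$. We obtain smooth cotriangulations $\lambda$ of $M$ and $\lambda'$ of $M'$ by $K$.

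Suppose that $k\ge5$. Proposition 3.1 applies to the inclusion $|K|\subset\mathbb R^V$, so $\lambda'^{-1}\lambda$ is isotopic to a PL homeomorphism by (C4). A homeomorphism of $|K|$ that preserves carriers is isotopic to the identity, by Alexander's trick on successive skeleta. Hence $\lambda'^{-1}\lambda$ is also isotopic to $H|_M$.

Suppose that $k=4$. Choose $K$ fine enough for Proposition 3.2 to apply to both manifolds. Each then differs from $|K|$ by an invertible summand, so they differ from each other by one.

For the converse, Construction 3.3 shows that it suffices to find smooth cotriangulations of $M$ and $M'$ by a common complex. If they are PL homeomorphic, use Corollary 2.5.

It remains to treat $M'=M\#\Sigma$, where $\Sigma\#\Sigma'\cong S^4$. Mazur's argument [Ma], which brackets $\Sigma\#\Sigma'\#\Sigma\#\cdots$ in two ways, shows that $\Sigma$ minus a point is diffeomorphic to $\mathbb R^4$. So $M'$ minus a point is diffeomorphic to $M$ minus a point. We may therefore regard $M'$ as $M$ with its smooth structure changed at one point.

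In a chart of $M$ centered there, Observation 3.4 gives the map $x\mapsto b(|x|)x$. It extends by the identity to a smooth homeomorphism $M'\to M$. Compose this with a smooth cotriangulation of $M$. ∎

### 3.4. Examples in codimension five

*Proof of Theorem 3.* *Step 1: The local model.* A homotopy 7-sphere $\Sigma$ is the twisted sphere of a compactly supported diffeomorphism $\varphi$ of $\mathbb R^6$. By Cerf [C], the map $\pi_1\mathrm{Diff}_\partial(D^5)\to\pi_0\mathrm{Diff}_\partial(D^6)$ is onto. So we may assume that $\varphi$ preserves the first coordinate.

On $\mathbb R\times\mathbb R^6$, define $\gamma(t,z)=(t,t\varphi(z/t))$ for $t>0$, and $\gamma(t,z)=(t,z)$ for $t\le0$. This homeomorphism preserves the first two coordinates and is a diffeomorphism away from the origin. Let $\mathbb R^7_\Sigma$ be $\mathbb R^7$ with $\gamma$ as its chart.

On the sphere of rays, $\gamma$ acts by $\varphi$ on one hemisphere and trivially on the other. Replacing a standard ball of $S^7$ by a ball about the origin of $\mathbb R^7_\Sigma$ therefore produces $\Sigma$, up to orientation.

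Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^5$. With $b$ and $r$ as in Observation 3.4, put $\rho(x)=(x',b(|x|)x'')$. This is a smooth homeomorphism $\mathbb R^7_\Sigma\to\mathbb R^7$. It is the identity for $|x|\ge r$, and a diffeomorphism away from the origin.

Let $q:\mathbb R^7_\Sigma\to\mathbb R^5$ consist of the last five coordinates of $\gamma$, multiplied by a cutoff function that is supported in $|x|<r$ and equals $1$ near the origin. Near the origin $(x',q)$ is a chart, so $(\rho,q)$ is an injective immersion.

*Step 2: The embedding.* Put $m=k-7$, and embed the torus $T=T^m$ in $\mathbb R^{m+1}$. For $m=0$, it is the origin. A tubular neighborhood of $T\times0$ in $\mathbb R^k$ has the form $\Omega=T\times\{x\in\mathbb R^7:|x|<2r\}$.

The boundary of a tube about $T$ in $\mathbb R^{k+1}$ is a copy of $T\times S^7$. Let $M$ be a close prepared approximation to it, or the unit sphere if $m=0$. For small $r$, the hypersurface $M$ contains the graph of a smooth function $g$ over $\Omega$.

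Let $\rho$ and $q$ act through the second factor of $\Omega$. On $\mathbb R^k\times\mathbb R^5$, define
$$H(u,y)=\bigl(u,\ y+\varepsilon\,\kappa(y_1-g(u))\,q(\rho^{-1}u)\bigr)$$
for $u\in\Omega$, and let $H$ be the identity elsewhere. Here $\kappa$ is a bump function with $\kappa(0)=1$, whose support is so small that no point of $M\times0$ outside the graph is moved. For small $\varepsilon>0$, the $y_1$-component is increasing in $y_1$, so $H$ is a framed homeomorphism.

The image of the graph under $H$ is parametrized by
$$u\mapsto\bigl(\rho(u),\ g(\rho(u))+\varepsilon q_1(u),\ \varepsilon q_2(u),\dots,\varepsilon q_5(u)\bigr).$$
By Step 1, this is a smooth embedding for the structure inherited from $T\times\mathbb R^7_\Sigma$. So $H(M\times0)$ is a smooth submanifold of $\mathbb R^{k+5}$ diffeomorphic to $T\times\Sigma$. Since $M\times0$ is prepared, both submanifolds are tame tangles. For $n>k+5$, append zero coordinates.

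*Step 3: The manifolds differ.* Take $\Sigma\not\cong S^7$ [Mi]. Suppose that $T^m\times\Sigma\cong T^m\times S^7$, with $m\geq 1$. After composing with a linear automorphism of the torus, the diffeomorphism lifts to the infinite cyclic covers that unwrap the last circle. Hence $T^{m-1}\times\Sigma$ and $T^{m-1}\times S^7$ are $h$-cobordant. Free abelian groups have trivial Whitehead group [BHS], so these manifolds are diffeomorphic. Descending to $m=0$ gives a contradiction. ∎

*Proof of Corollary 4.* We may work one component at a time. The cases $k\ne4$ follow from Theorem 2, (C3) and Theorem 3. By Theorem 2, the case $k=4$ holds exactly when every invertible homotopy 4-sphere is standard.

The latter statement is a well-known form of the Schoenflies conjecture. Indeed, the invertible spheres are exactly those obtained by capping off one side of a smooth $S^3\subset S^4$. Such a side is a smooth ball exactly when the capped manifold is $S^4$, by the disc theorem and Cerf's theorem $\Gamma_4=0$. ∎

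## 4. Rigidity of Lipschitz framed homeomorphisms

We show that a bi-Lipschitz framed homeomorphism is strongly monotone for a suitable inner product. Monotonicity is a convex condition, so it survives mollification. Mollification was used in this way by Kondo and Tanaka [KT], for Lipschitz maps that are nonsingular in the sense of Clarke. The framing is essential, since every twisted sphere is bi-Lipschitz homeomorphic to the standard sphere.

**Lemma 4.1 (Monotonicity).** *Let $H$ be a locally bi-Lipschitz framed homeomorphism, and let $B$ be a compact box. Then there are an inner product on $\mathbb R^n$ and a constant $c>0$ such that $\langle Hx-Hy,x-y\rangle\ge c\|x-y\|^2$ for all $x,y\in B$.*

*Proof.* Let $L$ be a Lipschitz constant for $H$ on $B$, and for $H^{-1}$ on a box containing $H(B)$. Both maps are framed, so $L$ also serves for $H_{\le j}$ and its inverse. Hence $H_j$ increases in $x_j$ at rate at least $1/L$. With $v=x-y$ and $w=Hx-Hy$, this gives
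$$v_jw_j\ge v_j^2/L-L|v_j|\sum_{i<j}|v_i|.$$
Take $\langle v,w\rangle=\sum_j\delta^{2j}v_jw_j$, where $0<\delta<1$. For $i<j$ we have $\delta^{2j}|v_i||v_j|\le\delta\,|\delta^iv_i|\,|\delta^jv_j|$. Therefore $\langle v,w\rangle\ge(1/L-nL\delta)\|v\|^2$, and it suffices to take $\delta$ small. ∎

*Proof of Theorem 5.* Let $H(M)=M'$, and put $h=H|_M$. Use the inner product of Lemma 4.1 for a box containing $M$. At almost every $y\in M$, the derivative $dh_y$ exists. These derivatives are uniformly bounded, take values in $T_{h(y)}M'$, and satisfy $\langle dh_yv,v\rangle\ge c\|v\|^2$.

Mollify $h$ in finitely many charts and combine the results by a partition of unity. This gives smooth maps $h_\varepsilon:M\to\mathbb R^n$ converging uniformly to $h$. The terms of $dh_\varepsilon$ that involve derivatives of the partition tend uniformly to zero, because those derivatives sum to zero.

So, for a unit vector $v\in T_xM$, the vector $dh_\varepsilon(v)$ is within $o(1)$ of an average of vectors $dh_y(v_y)$, where $(y,v_y)$ is within $o(1)$ of $(x,v)$. All errors here are uniform as $\varepsilon\to0$. Consequently $dh_\varepsilon(v)$ is bounded, lies within $o(1)$ of $T_{h(x)}M'$, and satisfies $\langle dh_\varepsilon(v),v\rangle\ge c-o(1)$.

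Let $g:M\to M'$ be $h_\varepsilon$ followed by nearest point retraction onto $M'$. The retraction changes $dh_\varepsilon(v)$ by $o(1)$. For small $\varepsilon$ we therefore have
$$\langle dg(v),v\rangle\ge\tfrac c2\|v\|^2,\tag{2}$$
with $dg$ bounded independently of $\varepsilon$.

We claim that also
$$\langle g(x)-g(y),x-y\rangle>0\quad\text{for all }x\ne y.\tag{3}$$
For nearby $x$ and $y$, the unit tangent of the shortest geodesic of $M$ from $y$ to $x$ differs from $(x-y)/\|x-y\|$ by $O(\|x-y\|)$. Integrating (2) along it proves (3) for $\|x-y\|\le r_0$, where $r_0>0$ is independent of $\varepsilon$. For $\|x-y\|\ge r_0$, the claim follows from Lemma 4.1 once $g$ is uniformly close to $h$.

By (2) and (3), the maps $x\mapsto(1-t)x+tg(x)$, for $0\le t\le1$, are smooth embeddings. The image of $g$ is open and closed in $M'$, and it meets every component because $g$ is close to $h$. These embeddings therefore form a smooth isotopy from $M$ onto $M'$. ∎
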